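\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks

\begin{document}

\title{Higher-order asymptotics of first exit times\\
for stochastic differential equations driven by\\
small L\'evy noise with an $\alpha$-stable component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exit of $dX_t=-U'(X_t)\,dt+\e\,dL_t$ from an interval or a half-line around a
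stable equilibrium, where $L$ is a symmetric $\alpha$-stable process, possibly with a Brownian part.
Imkeller and Pavlyukevich found the leading order of the exit time. We prove that its law is
exponential, with a single rate $\lambda(\e)$, up to a relative error of the optimal order $\e^\alpha$,
uniformly in time. We also determine the mean exit time up to an additive $o(1)$.
For smooth $U$ and purely stable noise with $\alpha\le1$, we expand the rate and the mean to all orders
in $\e^\alpha$. In all other cases we expand them up to and including the first boundary layer term, which we
compute explicitly. Its relative order is $\e^2$ if there is a Brownian part and $\e^{\alpha/(\alpha-1)}$
otherwise, with an additional logarithm exactly for $\alpha=\frac32,\frac54,\frac76,\dots$
\end{abstract}

\section*{Introduction}

A particle in a potential well leaves the well after a long random time if it is exposed to weak noise.
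For Gaussian noise this time is described by Kramers' law and the theory of Freidlin and Wentzell \cite{FW},
and it depends mainly on the height of the barrier. Heavy-tailed noise allows the particle to leave in one jump.
Interest in this mechanism owes much to Ditlevsen \cite{Dit}, who found a stable component with
$\alpha\approx1.75$ in ice-core records.

An early mathematical study of exit by large jumps is \cite{God}. Our starting point is the theorem of
Imkeller and Pavlyukevich \cite{IP06}. It states that the exit time from $[-b,a]$ under $\alpha$-stable noise
of amplitude $\e$ is asymptotically exponential with rate $\e^\alpha(a^{-\alpha}+b^{-\alpha})/\alpha$.
The rate, the prefactor and the mean are obtained with relative errors $O(\e^\delta)$, where
$\delta<\min\{\frac\alpha2,\frac{2-\alpha}{10}\}$. For $\alpha=1.75$ this means $\delta<0.025$.
The potential does not appear in the answer.

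This result has been extended to multi-well potentials \cite{IP08}, higher dimensions \cite{IPS},
multiplicative noise \cite{Pav}, general attractors \cite{HP}, reaction--diffusion equations \cite{DHI} and,
recently, truncated dynamics \cite{WR}. A spectral version for a discrete model is given in \cite{BP}.
These works identify the leading order in increasingly general settings. Perturbation series have been proposed
for escape probabilities by Qiao and Duan \cite{QD}, who use singular perturbation methods for purely stable noise,
and for the mean exit time of a diffusion with a small jump part in \cite{GDLS}.
We know of no rigorous determination of any correction to the leading order, even in the setting of \cite{IP06}.

In this paper we determine these corrections in that setting. They have two sources. Successive jumps inside
the well, separated by deterministic relaxation, produce a power series in $\e^\alpha$ whose coefficients
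depend on the whole potential. Jumps into a thin layer at the boundary, where noise and drift are of equal strength,
produce a term which depends on $U$ only through its slope at the boundary.

We do not split the noise into small and large jumps. We first show that the survival probability is almost
multiplicative in time. We then integrate approximate eigenfunctions against the occupation measure of the process.
The key estimate is that this measure gives mass $O(\e^\alpha r^2)$ to an $r$-neighbourhood of the boundary, for $r$ down to
the width of the layer. Hence a rough description of the layer yields a precise value of the rate.

Several of the tools are borrowed. Matching an outer expansion with a boundary layer is classical for Gaussian exit
problems \cite{MS}. Comparing survival probabilities from different starting points is central to the theory of
quasi-stationarity \cite{CV}. Our layer profile is given by a Wiener--Hopf factor of the class studied in
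\cite{Rog,Kwa}, and we analyse it by Mellin transforms, as is common for stable processes \cite{Kuz}. Related expansions for the expected
maximum of a L\'evy flight with drift appear in \cite{MMS}.

Section~\ref{s:main} explains the expansions informally and states the theorems.
Section~\ref{s:short} studies the process on an intermediate time scale, and Section~\ref{s:law} deduces the exponential law.
Section~\ref{s:occ} estimates the occupation measure, and Section~\ref{s:layer} describes the stable boundary layer.
The expansions are proved in Section~\ref{s:exp}.

\section*{Preliminaries and notation}

Let $0<\alpha<2$ and $d\ge0$. Let $L$ be the symmetric L\'evy process with Gaussian variance $d$ and L\'evy measure
$|y|^{-1-\alpha}dy$, so that
\[
\E e^{iyL_1}=\exp\Big(-\frac d2y^2-c_\alpha|y|^\alpha\Big),\qquad
c_\alpha=\frac{\pi}{\Gamma(1+\alpha)\sin(\pi\alpha/2)}.
\]
We study
\[
X_t=x-\int_0^tU'(X_s)\,ds+\e L_t,\qquad \sigma=\sigma(\e)=\inf\{t\ge0:X_t\notin I\},
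\]
in the two cases of \cite{IP06}:

\smallskip
\textbf{(B)} $I=[-b,a]$ with $a,b>0$;

\textbf{(U)} $I=(-\infty,a]$ with $a>0$, and $U(x)=c_1|x|^{2+c_2}$ near $-\infty$ for some $c_1,c_2>0$.
\smallskip

We assume that $U\in C^3$ in a neighbourhood of $I$, that $xU'(x)>0$ on $I\setminus\{0\}$, and that $U''(0)=M>0$.
The values of $U$ outside $I$ do not affect $\sigma$, so we take $U'$ bounded and Lipschitz beyond the finite endpoints.
Throughout, $\e$ is small, and $c,C$ are positive constants independent of $\e$. We write
\[
h=\e^\alpha,\qquad \eta=d\e^2/2,\qquad V=U'.
\]

Let $I^\circ$ be the interior of $I$ and $\partial I$ the set of its finite endpoints. For $\xi\in\partial I$ put $v_\xi=|V(\xi)|$, and
let $z_\xi$ be the inward coordinate: $z_a(x)=a-x$, $z_{-b}(x)=x+b$. Near $\xi$ we have $-V\partial_x=|V|\partial_{z_\xi}$. Set
\[
\rho(x)=\min\{1,\operatorname{dist}(x,I^c)\},\qquad q(x)=\Big(\frac{\e}{\e+\rho(x)}\Big)^\alpha\ge\frac h4 .
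\]
Fix $r_0>0$ such that $10r_0<\min\{1,|\xi|\}$ for $\xi\in\partial I$ and $U''\ge M/2$ on $J=[-2r_0,2r_0]$.
Fix a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. We use the cut-offs
$\chi_r=\chi(\rho/r)$ and $\vartheta_\xi=1-\chi(z_\xi/r_0)$.

The generator of $X$ is $\cL=\cL^0+\eta\partial_x^2$, where
\[
\cL^0=h\cA-V\partial_x,\qquad \cA w(x)=\int_0^\infty\frac{w(x+y)+w(x-y)-2w(x)}{y^{1+\alpha}}\,dy .
\]
Taylor's formula gives, for every $R>0$,
\begin{equation}\label{eq:A}
\cA w(x)\le CR^{2-\alpha}\sup_{|y-x|\le R}(w''(y))_++CR^{-\alpha}|w(x)|+\int_{|y-x|>R}\frac{|w(y)|\,dy}{|y-x|^{1+\alpha}} .
\end{equation}
Applied to $\pm w$, this bounds $|\cA w|$. If $w\in C_b^2(\R)$ and $Vw'$ is bounded on $I$, then Dynkin's formula holds for all $s\in\R$:
\begin{equation}\label{eq:D}
\E_x\big[e^{s(t\wedge\sigma)}w(X_{t\wedge\sigma})\big]=w(x)+\E_x\int_0^{t\wedge\sigma}e^{sr}(\cL+s)w(X_r)\,dr .
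\end{equation}

The deterministic transport is inverted by
\[
\cR g(x)=\int_0^x\frac{g(y)-g(0)}{V(y)}\,dy\quad(x\in I^\circ),\qquad \cR g=0\ \text{ outside }I^\circ .
\]
The integrand is the quotient of $\int_0^1g'(ty)\,dt$ and $\int_0^1U''(ty)\,dt$. Hence $\cR g$ is $C^2$ in $I^\circ$ if $g$ is, and it is smooth there if $g$ and $U$ are.
Finally, let $f_0$ be the indicator function of $I^\circ$, and put
\begin{equation}\label{eq:psi}
\kappa=-\cA f_0=\frac1\alpha\sum_{\xi\in\partial I}z_\xi^{-\alpha},\qquad \psi=\cR\kappa,\qquad
\lambda_1=\kappa(0),\qquad \lambda_2=\cA\psi(0)=\mathrm{p.v.}\!\int_I\frac{\psi(y)}{|y|^{1+\alpha}}\,dy .
\end{equation}
Thus $h\kappa(x)$ is the intensity of jumps from $x\in I^\circ$ to $I^c$, and $\lambda_1h$ is the rate found in \cite{IP06}.

\section{Heuristic derivation, main results and comparison with the first-order law}\label{s:main}

The following discussion defines the coefficients. Its heuristic parts are not used in the proofs.

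The exit rate should be an eigenvalue, $\cL f=-\mu f$, whereas the mean exit time should be $f/\mu$ with $\cL f=-\mu$.
In both problems $f=0$ outside $I$ and $f(0)=1$. We treat them together by writing
$\cL f=-\mu(1+\iota(f-1))$, where $\iota=1$ for the rate and $\iota=0$ for the mean.
Ignore $\eta$ and insert $f=\sum_{k\ge0}h^kf_k$ and $\mu=\sum_{k\ge1}h^k\mu_k$. This leads to the recursion
\begin{equation}\label{eq:rec}
\mu_k=-\cA f_{k-1}(0),\qquad f_k=\cR\Big(\cA f_{k-1}+\iota\sum_{j=1}^{k-1}\mu_jf_{k-j}\Big),\qquad k\ge1 .
\end{equation}
We write $\mu_k^{(\iota)}$ and $f_k^{(\iota)}$ when $\iota$ matters. For both values of $\iota$ we have
$f_1=-\psi$, $\mu_1=\lambda_1$ and $\mu_2=\lambda_2$.

For $\alpha>1$, the function $f_k$ generally grows like $\rho^{-k(\alpha-1)}$ at the boundary. The recursion stops when $f_k$ ceases to be integrable.
The reason is a layer in which the noise competes with the drift. Its width $\ell$ is of order $h^{1/(\alpha-1)}$ if $d=0$.
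If $d>0$, there is a layer of width of order $\eta$ for every $\alpha$.
Jumps from the origin land in the layer at $\xi$ with intensity of order $h|\xi|^{-1-\alpha}\ell$, so a term of order $h\ell$ should appear in the rate.

The first theorem needs no more smoothness than \cite{IP06}.

\begin{theorem}\label{th:1}
In cases \textup{(B)} and \textup{(U)} there are $\e_0,C>0$ and numbers $\lambda(\e)$ such that for all $0<\e\le\e_0$, $x\in I$ and $t\ge0$
\begin{equation}\label{eq:law}
\big(1-Cq(x)\big)\,e^{-\lambda(\e)t}\le\P_x(\sigma(\e)>t)\le(1+C\e^\alpha)\,e^{-\lambda(\e)t}.
\end{equation}
With the quantities defined in \eqref{eq:psi}, we have as $\e\to0$
\begin{equation}\label{eq:two}
\lambda(\e)=\lambda_1\e^\alpha+\lambda_2\e^{2\alpha}+o(\e^{2\alpha}),\qquad
\E_x\sigma(\e)=\frac1{\lambda_1\e^\alpha}-\frac{\psi(x)}{\lambda_1}-\frac{\lambda_2}{\lambda_1^2}+o(1),
\end{equation}
uniformly for $x\in I$ bounded away from $\partial I$.
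\end{theorem}

For the higher orders we distinguish three regimes. In each of them we define an integer $K$, a length $\ell$ and a correction $\Theta$.

\medskip\noindent
\textbf{Regime I:} $d=0$ and $\alpha\le1$. Here $K\ge1$ is arbitrary, $\ell=h^{K+1}$ and $\Theta=0$.

\medskip\noindent
\textbf{Regime II:} $d=0$ and $\alpha>1$. Put $n=1/(\alpha-1)$, $\ell=h^n$ and
\[
\Theta=\omega\sum_{\xi\in\partial I}\frac1{|\xi|^{1+\alpha}}\Big(\frac{c_\alpha h}{|U'(\xi)|}\Big)^{n},\qquad
(K,\omega)=\begin{cases}
\big(\lfloor n\rfloor,\ \frac1{2\sin(\pi n/2)}\big),& n\notin\mathbb N,\\[3pt]
\big(n,\ (-1)^{(n-1)/2}\big),& n\text{ odd},\\[3pt]
\big(n-1,\ \frac{(-1)^{n/2}}{\pi}\ln h\big),& n\text{ even}.
\end{cases}
\]

\noindent
\textbf{Regime III:} $d>0$. Put $K=\lfloor2/\alpha\rfloor$, $\ell=\eta$ and
\[
\Theta=\frac{d\e^2}{2}\Big(\psi''(0)+\sum_{\xi\in\partial I}\frac1{|\xi|^{1+\alpha}|U'(\xi)|}\Big),
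\qquad\text{where}\quad \psi''(0)=\frac{M\kappa''(0)-U'''(0)\kappa'(0)}{2M^2}.
\]
The symbol $\Err$ denotes any quantity which is $O(h\ell)$ in regime I and in regime II with even $n$, and $o(h\ell)$ in all other cases.

\begin{theorem}\label{th:2}
Suppose in addition that $U\in C^\infty$ in a neighbourhood of $I$. In each regime, \eqref{eq:rec} defines $f_1,\dots,f_K$ and $\mu_1,\dots,\mu_{K+1}$, and
\[
\lambda(\e)=\sum_{k=1}^{K+1}\mu_k^{(1)}h^k+h\Theta+\Err,\qquad
\E_x\sigma(\e)=\frac{\sum_{k=0}^Kf_k^{(0)}(x)\,h^k}{\sum_{k=1}^{K+1}\mu_k^{(0)}h^k+h\Theta+\Err},
\]
uniformly for $x\in I$ bounded away from $\partial I$.
\end{theorem}

Let us compare these statements with \cite{IP06}.

1. If $\rho(x)\ge\e^\gamma$, then $q(x)\le\e^{\alpha(1-\gamma)}$. So both main theorems of \cite{IP06} hold for every $\gamma\in(0,1)$, with
$\delta=\alpha(1-\gamma)$. At a fixed distance from the boundary they hold with $\delta=\alpha$. This exponent cannot be increased,
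by \eqref{eq:two} and because $\psi$ is not constant. Moreover, the two sides of \eqref{eq:law} have the same rate, so the relative error stays small for arbitrarily large $t$.

2. The potential enters the mean exit time at order one. For example, let $U=x^2/2$, $I=[-1,1]$, $\alpha=1$ and $d=0$. Then $\psi=-\ln(1-x^2)$, and
\[
\lambda(\e)=2\e+(4\ln2)\,\e^2+O(\e^3),\qquad \E_x\sigma(\e)=\frac1{2\e}+\frac12\ln\frac{1-x^2}4+O(\e).
\]

3. In regime II the coefficient $\omega$ never vanishes. Hence $\lambda(\e)$ has no asymptotic power series in $\e^\alpha$, except possibly when $n$ is an odd integer.
The correction which follows $\lambda_2\e^{2\alpha}$ is $O(\e^{3\alpha})$ for $\alpha<\frac32$. It has exact order $\e^{3\alpha}|\ln\e|$ for $\alpha=\frac32$ and
$\e^{\alpha^2/(\alpha-1)}$ for $\alpha>\frac32$. In regimes II and III we make no claim about terms beyond $h\Theta$.

\section{Dynamics on an intermediate time scale}\label{s:short}

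Let $Q_tg(x)=\E_x[g(X_t);\sigma>t]$, $u_t=Q_t1$ and $\bar u_t=\sup_Iu_t$. The time $T=h^{-1/2}$ is much longer than the relaxation time
and much shorter than the exit time. We prove two facts about this scale.

\begin{prop}\label{p:short}
There is $C_1$ such that for $x\in I$ and $t\le T$
\[
1-\lambda_1ht-C_1q(x)\le u_t(x)\le1-\lambda_1ht+C_1h .
\]
\end{prop}

\begin{prop}\label{p:mix}
The total variation distance between the laws of $X_T$ under $\P_x$ and $\P_y$ tends to $0$ as $\e\to0$, uniformly in $x,y\in I$.
\end{prop}

The first proposition rests on two test functions.

\begin{lemma}\label{l:poisson}
For $g\in C_b^2(\R)$ there is $w\in C_b^2(\R)$, with $Vw'$ bounded on $I$, such that $\|w\|_{C^2}\le C\|g\|_{C^2}$ and
$|\cL w+g-g(0)|\le Ch\|g\|_{C^2}$ on $I$.
\end{lemma}

\begin{proof}
We have $\|\cR g\|_{C^2(I^\circ)}\le C\|g\|_{C^2}$. In case (U) this uses that $1/V$ is integrable at $-\infty$.
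Let $w$ be an extension of $\cR g|_{I^\circ}$ with comparable norm. Then $Vw'=g-g(0)$ on $I$. The other terms of $\cL w$ are $O(h\|w\|_{C^2})$,
by \eqref{eq:A} and $\eta\le Ch$.
\end{proof}

\begin{lemma}\label{l:lyap}
There are $C_0$ and a non-negative $\Phi=\Phi_\e\in C_c^2(\R)$ such that $\Phi(0)=0$ and, on $I$,
\[
\Phi\le q\le\Phi+C_0h,\qquad \cL\Phi\le-c\Phi+Ch^{3/2}.
\]
Consequently,
\begin{equation}\label{eq:lyap}
Q_t\Phi\le e^{-ct}\Phi+Ch^{3/2}\int_0^te^{-c(t-r)}\bar u_r\,dr,\qquad
\E_x\int_0^{t\wedge\sigma}\Phi(X_r)\,dr\le C\big(q(x)+h^{3/2}t\big).
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\phi\ge0$ which vanishes on $(-\infty,-1]$ and equals $(1+\zeta)^{-\alpha}$ for $\zeta\ge0$. Put
$\Phi=\sum_\xi\vartheta_\xi\,\phi(z_\xi/\e)$. Then $\Phi=q$ on $I\cap\{\rho\le r_0\}$, and the first pair of inequalities is clear.
Since $q\le(\e/\rho)^{\alpha/2}$, we have $\|\Phi\|_{L^1}\le Ch^{1/2}$. Apply \eqref{eq:A} with $R=(\rho+\e)/2$, noting that $hR^{-\alpha}=2^\alpha q$. On $I$ this gives
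\[
h|\cA\Phi|+\eta|\Phi''|\le Cq\big(q+h^{1/2}R^{-1}+\e^2R^{-2}\big)\le Ch^{1/2}q/R .
\]
On the other hand $-V\Phi'\le-c\Phi/R$, because $\vartheta_\xi$ is non-increasing in $z_\xi$. Where $\rho\le r_0$, the drift term absorbs the noise terms.
Elsewhere the noise terms are $O(h^{3/2})$. Finally, \eqref{eq:lyap} follows from \eqref{eq:D} with $s=c$ and with $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:short}]
Let $g=\chi_{r_0/2}\,\kappa$, extended by zero. By Lemma~\ref{l:poisson} and \eqref{eq:D},
\begin{equation}\label{eq:g}
\E_x\int_0^{t\wedge\sigma}g(X_r)\,dr=\lambda_1\E_x(t\wedge\sigma)+O(1),\qquad t\le T .
\end{equation}

\emph{Upper estimate.} At most one jump from $I$ to $I^c$ occurs up to time $\sigma$. The compensation formula and $\kappa\ge g$ give
\[
1-u_t(x)\ge h\,\E_x\int_0^{t\wedge\sigma}g(X_r)\,dr\ge\lambda_1ht\,u_t(x)-Ch .
\]
Solve for $u_t(x)$ and use $(ht)^2\le h$.

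\emph{Lower estimate.} Let $w=1-\chi_\e$. Then $w(X_\sigma)=1$, $0\le w\le Cq$, and $-Vw'\le0$ on $I$. For $\rho\le4\e$ we have $\cL w\le C$ by \eqref{eq:A}.
For $\rho>4\e$ we have $\cL w\le\frac h\alpha\sum_\xi(z_\xi-2\e)^{-\alpha}$. Hence $\cL w\le hg+C\Phi+Ch\e$ on $I$.
Now \eqref{eq:D}, \eqref{eq:lyap} and \eqref{eq:g} give
\[
1-u_t(x)\le\lambda_1ht+Cq(x)+C(h^{3/2}+h\e)t .
\]
The last term is $O(h)$, since $\e\le h^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mix}]
Choose $\delta_0\le r_0/2$ such that $V(y+y')/V(y)\ge1/2$ whenever $y\in I$, $|y|\ge r_0$ and $|y'|\le\delta_0$.
Let $\tau$ be the first time after $T/2$ at which $L$ makes a jump with size in $[1,2]$, and let $W$ be that size.
Then $W$ is independent of $(\tau,\hat L)$, where $\hat L_t=L_t-W\I{t\ge\tau}$. The event
\[
E=\Big\{\tau\le T,\ \sup_{t<\tau}|\e L_t|\le\delta_0\Big\}
\]
is determined by $(\tau,\hat L)$. Since $\e(T^{1/\alpha}+T^{1/2})\to0$, scaling shows that $\P(E)\to1$.

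Let $X^x$ and $X^y$ be the solutions from $x$ and $y$ driven by the same $L$. For either of them, $\tilde X=X-\e L$ solves
$\dot{\tilde X}=-V(\tilde X+\e L)$. On $E$ and before $\tau$, it moves towards $[-r_0,r_0]$ with speed at least $|V(\tilde X)|/2$.
It therefore enters this interval by a time $t_0$ independent of $\e$ and of the starting point, and stays there. Both solutions then lie in $J$, where $V'\ge M/2$.
Hence $|X^x_{\tau-}-X^y_{\tau-}|\le Ce^{-cT}$ on $E$.

Condition on $(\tau,\hat L)$. The density of $W$ has bounded variation, so on $E$ the conditional laws of $X^x_{\tau-}+\e W$ and $X^y_{\tau-}+\e W$
are at distance at most $C\e^{-1}e^{-cT}$, which tends to $0$. The values at time $T$ are the images of these two variables under the same map.
\end{proof}

\section{The law of $\sigma(\e)$}\label{s:law}

\begin{prop}\label{p:law}
The bounds \eqref{eq:law} hold with a rate $\lambda=\lambda(\e)=\lambda_1h+O(h^{3/2})$.
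\end{prop}

We deduce this from a comparison of starting points which is valid at all times.

\begin{lemma}\label{l:cone}
There is a constant $A$ such that $u_t\ge(1-Aq)\bar u_t$ on $I$ for all $t\ge0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:law}]
By the Markov property and Lemmas~\ref{l:cone} and~\ref{l:lyap},
\begin{equation}\label{eq:super}
\bar u_{t+s}\ge Q_tu_s(0)\ge\bar u_s\big(u_t(0)-AQ_tq(0)\big)\ge\bar u_s\big((1-Ch)\bar u_t-AQ_t\Phi(0)\big).
\end{equation}
For $t=1$, Proposition~\ref{p:short} and \eqref{eq:lyap} turn this into $\bar u_{s+1}\ge(1-Ch)\bar u_s$. Hence
$\bar u_r\le2e^{c(t-r)/2}\bar u_t$ for $r\le t$, with $c$ as in \eqref{eq:lyap}. Since $\Phi(0)=0$, \eqref{eq:lyap} now gives
$Q_t\Phi(0)\le Ch^{3/2}\bar u_t$. Inserting this in \eqref{eq:super} yields
\[
(1-Ch)\,\bar u_t\bar u_s\le\bar u_{t+s}\le\bar u_t\bar u_s,\qquad s,t\ge0,
\]
where the second inequality is the Markov property. By subadditivity, $\lambda=-\lim_{t\to\infty}t^{-1}\ln\bar u_t$ exists.
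Take $k$-th roots in $((1-Ch)\bar u_t)^k\le\bar u_{kt}\le\bar u_t^k$ and let $k\to\infty$. We get $(1-Ch)\bar u_t\le e^{-\lambda t}\le\bar u_t$.
Together with Lemma~\ref{l:cone}, this is \eqref{eq:law}. Comparison with Proposition~\ref{p:short} at $t=T$ gives $\lambda T=\lambda_1hT+O(h)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cone}]
Take $A=12C_1$. For $t\le T$, Proposition~\ref{p:short} gives $\bar u_t-u_t\le5C_1q$ and $\bar u_t\ge1/2$, so the claim holds.
It remains to show that $Q_T$ preserves the class of bounded measurable functions $g\ge0$ on $I$ with $g\ge(1-Aq)\sup g$.

Let $g$ be such a function with $\sup g=1$. Write $1-g=g_1+g_2$, where $g_1=\min\{1-g,AC_0h\}$. Then $0\le g_2\le A\Phi$, and so
$Q_Tg_2=O(h^{3/2})$ by \eqref{eq:lyap}. Extend $g_1$ by zero and put $m=\E_0g_1(X_T)=O(h)$.
Proposition~\ref{p:mix} gives $\E_xg_1(X_T)=m+o(h)$, uniformly in $x$ and $g$. Thus
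\[
m-AC_0h(1-u_T(x))-o(h)\le Q_Tg_1(x)\le m+o(h).
\]
Using Proposition~\ref{p:short} again, we obtain for all $x,y\in I$
\begin{align*}
Q_Tg(x)&\ge1-\lambda_1hT-m-C_1q(x)-o(h),\\
Q_Tg(y)&\le1-(1-AC_0h)(1-u_T(y))-m+o(h)\le1-\lambda_1hT-m+C_1h+o(h).
\end{align*}
Therefore $\sup Q_Tg-Q_Tg\le6C_1q$ and $\sup Q_Tg\ge Q_Tg(0)\ge1/2$, as required.
\end{proof}

\section{The occupation measure}\label{s:occ}

In each regime we fix an exponent $\beta$. We take $\beta=1/(K+1)$ in regime I, $\beta=\alpha-1$ in regime II, and any
$\beta\in(\max\{0,\alpha-1\},\alpha/2)$ in regime III. Then
\begin{equation}\label{eq:par}
0<\beta<1,\qquad \alpha\le1+\beta,\qquad h\ell^{-\beta}\le1,\qquad \eta\le\ell .
\end{equation}
In regime III, $h\ell^{-\beta}$ and $h^{K+1}/\ell$ tend to zero like powers of $\e$.

Fix $\rho_0>0$ and put $r_1=\min\{r_0,\rho_0/2\}$. For $x\in I$ with $\rho(x)\ge\rho_0$ and for $0\le s<\lambda$, define a probability measure $\pi$ on $I$ by
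\[
\pi(g)=\frac1Z\,\E_x\int_0^\sigma e^{st}g(X_t)\,dt,\qquad Z=\E_x\int_0^\sigma e^{st}\,dt .
\]
By Proposition~\ref{p:law}, $Z$ is finite, $s+1/Z\le Ch$, and $Z\to\infty$ as $s\uparrow\lambda$ for fixed $\e$.
\emph{All estimates below are uniform in $x$ and $s$.} Put $\cI_p=1$ for $p<2$, $\cI_2=|\ln\ell|$, and $\cI_p=\ell^{2-p}$ for $p>2$.

\begin{prop}\label{p:avg}
Let $p\ge0$ and $|g|\le(\rho+\ell)^{-p}$ on $I$. Then $\int_{|y|>r_0}|g|\,d\pi\le Ch\cI_p$. If also $\|g\|_{C^2(J)}\le1$, then
\[
\pi(g)=g(0)+O(h\cI_p).
\]
\end{prop}

The main step is the following estimate at the boundary.

\begin{lemma}\label{l:bdry}
For $0<r\le r_1$ we have $\pi(\rho\le r)\le Ch(r+\ell)^2$. In regime III we also have $\pi(\rho\le r)\le Ch\ell r$ for $0<r\le\ell$.
\end{lemma}

\begin{proof}
Letting $t\to\infty$ in \eqref{eq:D} gives
\begin{equation}\label{eq:bal}
\pi\big((\cL+s)w\big)=Z^{-1}\big(\E_x[e^{s\sigma}w(X_\sigma)]-w(x)\big).
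\end{equation}

\textbf{Step 1.} Since $\E_xe^{s\sigma}=1+sZ$, \eqref{eq:bal} implies $|\pi(\cL w)|\le Ch\|w\|_\infty$. Lemma~\ref{l:poisson} therefore yields
\begin{equation}\label{eq:int}
|\pi(g)-g(0)|\le Ch\|g\|_{C^2},\qquad g\in C_b^2(\R).
\end{equation}
In particular, $\pi(I\setminus[-r_0,r_0])\le Ch$.

\textbf{Step 2.} Let $R\ge1$ be a constant to be chosen, and put $N=\sup_{R\ell\le r\le r_1}r^{-2}\pi(\rho\le r)$, which is finite.
Let $R\ell\le r\le r_1$. By Step 1, $\pi(\rho\le2r)\le C(N+h)r^2$. A dyadic decomposition gives
\begin{equation}\label{eq:dyad}
\pi\big((\rho+r)^{-1-\alpha}\big)\le C+CN\sum_{j\ge0:\,2^jr\le r_1}(2^jr)^{1-\alpha}\le C+CNr^{-\beta}.
\end{equation}
Take a smooth $\phi\ge0$, supported in $[-1,2]$ and non-increasing on $[0,2]$, with $\phi'\le-1$ on $[0,1]$.
Put $w=r^{-1}\sum_\xi\phi(z_\xi/r)$. By \eqref{eq:A} and $s\le Ch$, we have on $I$
\[
(\cL+s)w\le-cr^{-2}\I{\rho\le r}+C\eta r^{-3}\I{\rho\le2r}+Ch(\rho+r)^{-1-\alpha}.
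\]
Since $w\ge0$ and $w(x)=0$, the right side of \eqref{eq:bal} is non-negative. Hence, by \eqref{eq:dyad} and \eqref{eq:par},
\[
r^{-2}\pi(\rho\le r)\le C(\eta/r+hr^{-\beta})N+Ch\le C(R^{-1}+R^{-\beta})N+Ch,
\]
with $C$ independent of $R$. For large $R$ it follows that $N\le Ch$. This proves the first claim for $r\ge R\ell$, and smaller $r$ follow by monotonicity.
Moreover, \eqref{eq:dyad} now gives
\begin{equation}\label{eq:kernel}
\pi\big((\rho+\ell)^{-1-\alpha}\big)\le C .
\end{equation}

\textbf{Step 3.} In regime III, where $\eta=\ell$, let $0<r\le\ell$ and
\[
w=\sum_\xi\big(1-\chi(|z_\xi|/\ell)\big)\Big(3-\ell^{-1}\sqrt{z_\xi^2+r^2}\Big).
\]
Then $0\le w\le3$, $|w'|\le C/\ell$ and $w''\le C/\ell^2$. In addition, $w''\le-c/(\ell r)$ on $I\cap\{\rho\le r\}$. By \eqref{eq:A}, on $I$,
\[
(\cL+s)w\le-cr^{-1}\I{\rho\le r}+C\ell^{-1}\I{\rho\le2\ell}+Ch\ell(\rho+\ell)^{-1-\alpha}.
\]
The $\pi$-integral of the left side is again non-negative. The last two terms have integrals $O(h\ell)$ by Step 2. This proves the second claim.
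\end{proof}

\begin{proof}[Proof of Proposition \ref{p:avg}]
Lemma~\ref{l:bdry} and $\pi(I\setminus[-r_0,r_0])\le Ch$ bound the first integral by
$Ch+Ch\sum_{j\ge0:\,2^j\ell\le r_1}(2^j\ell)^{2-p}\le Ch\cI_p$. For the second claim, apply \eqref{eq:int} to $g(y)(1-\chi(|y|/r_0))$ and the first claim to the rest of $g$.
\end{proof}

\section{The stable boundary layer}\label{s:layer}

In this section $1<\alpha<2$ and $\beta=\alpha-1=1/n$, and $K$ and $\omega$ are as in regime II. Let $Y$ be the stable process with
$\E e^{iyY_t}=e^{-t|y|^\alpha}$. Put
\[
\bar Y=\sup_{t\ge0}(Y_t-t),\qquad H(\zeta)=\P(\bar Y<\zeta).
\]
We write $\zeta_+^{-p}$ for $\zeta^{-p}\I{\zeta>0}$. Fix $\delta\in(0,\beta)$ such that no integer multiple of $\beta$ lies in $(1,1+\delta]$.

\begin{prop}\label{p:H}
\textup{(a)} The function $H$ is continuous on $\R$ and smooth on $(0,\infty)$. On $(0,\infty)$, each $\zeta^jH^{(j)}(\zeta)$ is bounded and $c_\alpha H'+\cA H=0$.

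\textup{(b)} There are real numbers $\gamma_0=1,\gamma_1,\dots,\gamma_K$, with $\gamma_K=0$ for odd $n$, such that
$B=H-\sum_{k=0}^K\gamma_k\zeta_+^{-k\beta}$ has the following properties. If $n$ is not an even integer, then
\[
|B^{(j)}(\zeta)|\le C_j\zeta^{-1-\delta-j}\quad(\zeta>0,\ j\ge0),\qquad \int_0^\infty B(\zeta)\,d\zeta=-\omega .
\]
If $n$ is even, the same pointwise bounds hold for $B(\zeta)-\frac{(-1)^{n/2}}{\pi n\zeta}$.

\textup{(c)} For $1\le k\le K$ we have $c_\alpha\gamma_k(\zeta^{-k\beta})'+\gamma_{k-1}\cA\zeta_+^{-(k-1)\beta}=0$ on $(0,\infty)$.
\end{prop}

We first study the Laplace transform $F(\theta)=\E e^{-\theta\bar Y}$.

\begin{lemma}\label{l:F}
The function $F$ extends analytically to the sector $|\arg\theta|\le3\pi/4$, $\theta\ne0$. There $|F(\theta)|\le C\min\{1,|\theta|^{-\alpha/2}\}$ and
\begin{equation}\label{eq:F}
F(\theta)=\sum_{0\le k<n}b_k\theta^{k\beta}+F_1(\theta)+O(|\theta|^{1+\delta}),
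\end{equation}
with real $b_k$ and $b_0=1$. If $n$ is even, $F_1(\theta)=-\frac{(-1)^{n/2}}{\pi n}\theta\ln\theta+\mathrm{const}\cdot\theta$. Otherwise $F_1(\theta)=-\omega\theta$.
\end{lemma}

\begin{proof}
We use two classical identities. The first is Spitzer's formula for the supremum of a L\'evy process which drifts to $-\infty$ \cite[Ch.~9]{Sato}.
The second gives the moments of the symmetric stable law \cite[Sec.~2.6]{Zol}. They read
\begin{gather*}
-\ln F(\theta)=\int_0^\infty\E\big[1-e^{-\theta(Y_t-t)_+}\big]\frac{dt}t,\qquad\theta>0,\\
\E(Y_1)_+^r=\frac1\pi\Gamma(r)\Gamma\Big(1-\frac r\alpha\Big)\sin\frac{\pi r}2,\qquad0<\Re r<\alpha .
\end{gather*}
Note that $\alpha n=n+1$. For $y>0$, the substitution $t=(yu)^{n+1}$ gives
\[
\int_0^\infty(t^{1/\alpha}y-t)_+^w\frac{dt}t=(n+1)\,y^{(n+1)w}\,\frac{\Gamma(nw)\Gamma(w+1)}{\Gamma((n+1)w+1)}.
\]
By scaling and the moment formula it follows that, for $0<\Re w<\beta$,
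\[
\int_0^\infty\E(Y_t-t)_+^w\frac{dt}t=\Gamma(w)\frac{\sin(\pi(n+1)w/2)}{\sin(\pi nw)}.
\]
Insert $1-e^{-y}=-\frac1{2\pi i}\int_{\Re w=\beta/2}\Gamma(-w)y^w\,dw$ into Spitzer's formula. The integrals converge absolutely, and we get
\begin{equation}\label{eq:MB}
-\ln F(\theta)=\frac1{2\pi i}\int_{\Re w=\beta/2}\frac{\pi\sin(\pi(n+1)w/2)}{w\,\sin(\pi w)\sin(\pi nw)}\,\theta^w\,dw .
\end{equation}
In vertical strips the fraction is $O(e^{-\pi(n+1)|\Im w|/2})$ as $|\Im w|\to\infty$. Since $n>1$, \eqref{eq:MB} is analytic in the sector, and we may shift the line of integration.
A shift to $\Re w=-\beta/2$ crosses a double pole at $0$ and gives $-\ln F=\frac\alpha2\ln\theta+O(1)$ for $|\theta|\ge1$.

A shift to $\Re w=1+\delta$ shows that $\ln F$ is the sum of the residues crossed, plus $O(|\theta|^{1+\delta})$.
The residue at $w=k\beta<1$ is $a_k\theta^{k\beta}$, where
\[
a_k=\frac{(-1)^k\sin(\pi k\alpha/2)}{k\sin(\pi k\beta)}.
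\]
It remains to compute the residue at $w=1$ and to exponentiate.

If $n\notin\mathbb N$, this residue is $-\theta/(2\sin(\pi n/2))$. No product of the powers $\theta^{k\beta}$ equals $\theta$, so \eqref{eq:F} follows for $|\theta|\le1$.

If $n$ is even, the pole is double, with residue $-\frac{(-1)^{n/2}}{\pi n}\theta\ln\theta+\mathrm{const}\cdot\theta$. Again \eqref{eq:F} follows for $|\theta|\le1$.

If $n=2m+1$, the residue is $-(-1)^m\frac{m+1}n\theta$, and $a_k=-\frac{\sin(\pi km/n)}{k\sin(\pi k/n)}$. The real polynomial
$P(y)=\prod_{j=1}^m(1-ye^{i\pi(m+1-2j)/n})$ satisfies
\[
\ln P(y)=\sum_{1\le k<n}a_ky^k+(-1)^m\frac mny^n+O(y^{n+1}).
\]
Hence $F(\theta)=P(\theta^\beta)-(-1)^m\theta+O(|\theta|^{1+\delta})$ for $|\theta|\le1$.

In all cases $F$ is bounded, so \eqref{eq:F} holds trivially for $|\theta|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:H}]
The Laplace transform of $H$ is $F(\theta)/\theta$. By Lemma~\ref{l:F}, the inversion integral converges absolutely and can be deformed into
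\[
H(\zeta)=\frac1{2\pi i}\int_\Gamma e^{\theta\zeta}F(\theta)\frac{d\theta}\theta,\qquad\zeta>0 .
\]
Here $\Gamma$ consists of the two rays $\arg\theta=\pm3\pi/4$, joined by a circular arc passing to the right of $0$.
Differentiate under the integral, and then take the radius of the arc to be $1/\zeta$. This gives
$|H^{(j)}(\zeta)|\le C_j\zeta^{-j}\min\{1,\zeta^{\alpha/2}\}$.
The process $\zeta+t-Y_t$ has generator $\partial_\zeta+c_\alpha^{-1}\cA$, and $H(\zeta)$ is the probability that its infimum is positive.
By the strong Markov property, $H$ is harmonic for this process on $(0,\infty)$. This proves (a).

Now insert \eqref{eq:F} in the contour integral. By Hankel's formula, $\theta^{k\beta}$ contributes $\zeta^{-k\beta}/\Gamma(1-k\beta)$,
the term $\theta$ contributes $0$, and $-\theta\ln\theta$ contributes $1/\zeta$. The remainder contributes $O(\zeta^{-1-\delta-j})$ to the $j$-th derivative.
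This proves the pointwise bounds in (b), with $\gamma_k=b_k/\Gamma(1-k\beta)$ for $k<n$. The function $B$ is integrable at $0$ by its definition.
If $n$ is not even, it is also integrable at infinity, and its Laplace transform is $-\omega+O(\theta^\delta)$ by \eqref{eq:F}. Letting $\theta\downarrow0$ completes (b).

By scaling, the left side in (c) is a constant multiple of $\zeta^{-1-k\beta}$. By (a), its sum over $k=1,\dots,K$ equals
$-c_\alpha B'-\cA B-\cA(\gamma_K\zeta_+^{-K\beta})$. As $\zeta\to\infty$, (b) and \eqref{eq:A} give $\cA B=O(\zeta^{-1-\alpha}\ln\zeta)$, and all three terms are
$o(\zeta^{-1-K\beta})$. Hence each of the constants vanishes.
\end{proof}

\section{Expansion of the exit rate and of the mean exit time}\label{s:exp}

Call a function $f$ \emph{admissible} if it is bounded and continuous on $\R$, vanishes outside $I^\circ$, is $C^2$ in $I^\circ$,
has $f'$, $f''$ and $Vf'$ bounded on each set $\{\rho\ge r\}$ with $r>0$, and satisfies $\int_{I^\circ}|\cL f|\,d\pi<\infty$.
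In regime I we also require that $f$ vanish near $\partial I$.

\begin{lemma}\label{l:adm}
If $f$ is admissible, then $-\pi(\cL f)=s\pi(f)+f(x)/Z$.
\end{lemma}

\begin{proof}
In regime I this is \eqref{eq:bal}. Otherwise let $\sigma_j=\inf\{t:\rho(X_t)<1/j\}$. Formula \eqref{eq:D} holds for $f$ with $\sigma_j$ in place of $\sigma$:
apply it to $\chi_rf$ and let $r\to0$. By quasi-left-continuity, $X_{\sigma_j}\to X_{\sigma'}\notin I^\circ$, where $\sigma'=\lim\sigma_j\le\sigma$.
In regimes II and III the process $L$ has unbounded variation. By Rogozin's theorem \cite[Sec.~47]{Sato}, $\limsup_{t\downarrow0}\pm L_t/t=\infty$ a.s.
So $X$ leaves $I$ immediately from $\partial I$, which gives $\sigma'=\sigma$ and $\pi(\partial I)=0$. Let $t\to\infty$ and $j\to\infty$, using dominated convergence.
\end{proof}

For $p\ge0$, let $\cS^p$ be the class of functions $g$ which are smooth in $I^\circ$ and satisfy $|g^{(j)}|\le C_j\rho^{-p-j}$ there for all $j\ge0$.
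We extend them by zero. The next lemma measures the cost of cutting off such a singularity at distance $\ell$.

\begin{lemma}\label{l:cut}
Let $g\in\cS^p$ with $0<p<1$, or let $g=f_0$ and $p=0$. Then
\[
\pi\big(\cL(\chi_\ell g)-\chi_\ell\cL^0g\big)=\eta g''(0)+O(h\ell^{1-p}).
\]
If $g$ is only $C^2$ and satisfies the bounds for $j\le2$, the same holds with $O(\eta)$ in place of $\eta g''(0)$.
\end{lemma}

\begin{proof}
The function under the integral is
\[
-V\chi_\ell'g+h\big(\cA(\chi_\ell g)-\chi_\ell\cA g\big)+\eta(\chi_\ell g)''.
\]
The first term is $O(\ell^{-1-p})\I{\rho\le2\ell}$, so its integral is $O(h\ell^{1-p})$ by Lemma~\ref{l:bdry}. Next,
\[
|\cA(\chi_\ell g)-\chi_\ell\cA g|\le C\ell^{1-p}(\rho+\ell)^{-1-\alpha}.
\]
For $\rho\ge4\ell$ this follows from $\|(1-\chi_\ell)g\|_{L^1}\le C\ell^{1-p}$. For $\rho<4\ell$, both terms are $O(\ell^{-p-\alpha})$ by \eqref{eq:A}.
So the second term contributes $O(h\ell^{1-p})$ by \eqref{eq:kernel}. Finally, $|(\chi_\ell g)''|\le C(\rho+\ell)^{-p-2}$ and $\eta\le\ell$. For $p>0$ we conclude by Proposition~\ref{p:avg}.
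For $g=f_0$ the last term is supported in $\{\rho\le2\ell\}$, and we use Lemma~\ref{l:bdry}.
\end{proof}

\subsection{The second order}

\begin{proof}[Proof of Theorem \ref{th:1}]
In view of Proposition~\ref{p:law}, only \eqref{eq:two} remains. Take $K=1$ in regime I, so that $\ell=o(h)$ in all regimes.
We have $|\psi^{(j)}|\le C\rho^{-\beta-j}$ for $j\le2$, and $\cL^0(f_0-h\psi)=-\lambda_1h-h^2\cA\psi$ in $I^\circ$.
The function $f=\chi_\ell(f_0-h\psi)$ is admissible. Lemma~\ref{l:cut} and \eqref{eq:par} give
\[
-\pi(\cL f)=\lambda_1h\,\pi(\chi_\ell)+h^2\pi(\chi_\ell\cA\psi)+O(h\ell).
\]
Here $\pi(\chi_\ell)=1+O(h\ell^2)$. The function $\cA\psi$ is continuous in $I^\circ$, and it is $O(\rho^{-\alpha-\beta})$ by \eqref{eq:A}.
Since $\alpha<2$, we have $h\cI_{\alpha+\beta}=o(h\ell^{-\beta})=o(1)$. So by Proposition~\ref{p:avg}, the set $\{|y|>r_0\}$ contributes $o(1)$ to $\pi(\chi_\ell\cA\psi)$.
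By \eqref{eq:int}, $\pi$ concentrates at $0$. Thus $\pi(\chi_\ell\cA\psi)=\lambda_2+o(1)$. Proposition~\ref{p:avg} also gives $\pi(f)=1+O(h^2)$.
Lemma~\ref{l:adm} now reads
\[
s\big(1+O(h^2)\big)+\frac{1-h\psi(x)}Z=\lambda_1h+\lambda_2h^2+o(h^2),
\]
uniformly in $s$. Letting $s\uparrow\lambda$ gives the expansion of $\lambda$. For $s=0$ we have $Z=\E_x\sigma$, which gives the expansion of the mean.
\end{proof}

\subsection{Higher orders}

From now on $U$ is smooth.

\begin{lemma}\label{l:symb}
In $I^\circ$, the operator $\cA$ maps $\cS^p$ into $\cS^{p+\alpha}$ for $0\le p<1$, and $\cR$ maps $\cS^{p+1}$ into $\cS^p$ for $p>0$.
Consequently $f_k\in\cS^{k\beta}$ for $0\le k\le K$, and $Vf_k'$ is bounded away from $\partial I$.
\end{lemma}

\begin{proof}
Fix $y_0\in I^\circ$ and put $R=\rho(y_0)$. Write $g=g_1+g_2$, where $g_2(y)=g(y)\chi(4|y-y_0|/R)$.
By \eqref{eq:A}, $(\cA g_1)^{(j)}(y_0)=\cA(g_1^{(j)})(y_0)=O(R^{-p-\alpha-j})$. For $g_2$ we differentiate the kernel and obtain the bound
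\[
C\int_{I\cap\{|y-y_0|\ge R/4\}}\rho(y)^{-p}|y-y_0|^{-1-\alpha-j}\,dy\le CR^{-p-\alpha-j},
\]
since $p<1$. The claim about $\cR$ follows by integration. In case (U) we use that $1/V$ is integrable and has bounded derivatives near $-\infty$.
The last claim follows by induction from \eqref{eq:rec}, because $(K-1)\beta<1$ and $\alpha\le1+\beta$.
\end{proof}

We have $K\beta<1$, and hence $\mu_{K+1}$ is defined, except in regime II with odd $n$. In that case $f_K\in\cS^{1-\delta}$ by \eqref{eq:gk} below, so $\mu_{K+1}$ is again defined.
Put $\hat f=\sum_{k=0}^Kh^kf_k$. By \eqref{eq:rec}, in $I^\circ$,
\begin{equation}\label{eq:G}
\cL^0\hat f=G+h^{K+1}\cA f_K,\qquad G=-\sum_{k=1}^Kh^k\Big(\mu_k+\iota\sum_{j=1}^{k-1}\mu_jf_{k-j}\Big).
\end{equation}
We now correct $\hat f$ at the boundary.

\begin{prop}\label{p:quasi}
In each regime and for $\iota\in\{0,1\}$, there is an admissible $f$ such that
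\begin{gather}
\pi(f)=\pi(\chi_\ell\hat f)+O(h\ell),\qquad f(x)=\hat f(x)+h^{-1}\Err,\label{eq:q1}\\
\pi(\cL f)=\pi(\chi_\ell G)-\mu_{K+1}h^{K+1}-h\Theta+\Err.\label{eq:q2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\Lambda=\sum_{k=1}^{K+1}\mu_kh^k+h\Theta$. We have $\pi(\chi_\ell)=1+O(h\ell^2)$. For $1\le k\le K$, Proposition~\ref{p:avg} and $f_k(0)=0$ give $\pi(\chi_\ell f_k)=O(h)$.
So the products $h^{j+k}\mu_j\pi(\chi_\ell f_k)$ with $j+k>K$, which are absent from $G$, are $O(h^{K+2})$. In every regime $h^{K+2}=\Err$. Therefore \eqref{eq:G}--\eqref{eq:q2} and Lemma~\ref{l:adm} give
\[
s\pi(f)+f(x)/Z=\Lambda\big(1+\iota(\pi(f)-1)\big)+\Err .
\]
For $\iota=1$, divide by $\pi(f)=1+o(1)$ and let $s\uparrow\lambda$. This gives $\lambda=\Lambda+\Err$.
For $\iota=0$, take $s=0$. This gives $\E_x\sigma=f(x)/(\Lambda+\Err)$, and by \eqref{eq:q1} we may replace $f(x)$ by $\hat f(x)$.
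\end{proof}

\begin{proof}[Proof of Proposition \ref{p:quasi}]
We treat the regimes in order of difficulty. In each case the bounds given below also show that $\cL f$ is $\pi$-integrable.

\medskip\noindent\textbf{Regime I.}
Take $f=\chi_\ell\hat f$, so that \eqref{eq:q1} is trivial. Lemma~\ref{l:cut}, applied to each $f_k$, gives $\pi(\cL f)=\pi(\chi_\ell\cL^0\hat f)+O(h\ell)$.
Since $K\beta+\alpha<2$, Proposition~\ref{p:avg} gives $\pi(\chi_\ell\cA f_K)=-\mu_{K+1}+O(h)$. Now \eqref{eq:q2} follows from \eqref{eq:G}.

\medskip\noindent\textbf{Regime III.}
Take
\[
f=f_0+B_*+\chi_\ell(\hat f-f_0),\qquad B_*=-f_0\sum_\xi\vartheta_\xi\,e^{-v_\xi z_\xi/\eta}.
\]
The difference $f-\chi_\ell\hat f$ vanishes on $J$ and is $O(e^{-c\rho/\ell})$, which gives \eqref{eq:q1}. By Lemma~\ref{l:cut} and $h\ell^{-\beta}\to0$,
\[
\pi(\cL f)=\pi(\chi_\ell\cL^0\hat f)-h\eta\psi''(0)+\pi(\eta B_*''-VB_*')+h\pi(D)+o(h\ell),
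\]
where $D=\cA(f_0+B_*)-\chi_\ell\cA f_0$. We estimate the three integrals in turn.

First, $\cA f_K\in\cS^{1+(K+1)\beta}$. By Proposition~\ref{p:avg}, $h^{K+1}\pi(\chi_\ell\cA f_K)$ differs from $-\mu_{K+1}h^{K+1}$ by at most
\[
Ch^{K+2}\cI_{1+(K+1)\beta}\le Ch|\ln\ell|\big(h^{K+1}+\ell(h\ell^{-\beta})^{K+1}\big)=o(h\ell).
\]

Second, $\eta\partial_z^2+v_\xi\partial_z$ annihilates $e^{-v_\xi z/\eta}$, and $|V|-v_\xi=O(z_\xi)$. Hence
$|\eta B_*''-VB_*'|\le Ce^{-c\rho/\ell}\le C\ell^3(\rho+\ell)^{-3}$. This function vanishes on $J$, so its integral is $O(h\ell^2)$.

Third, consider $D$. The function $f_0+B_*$ is bounded, has Lipschitz constant $O(1/\ell)$ on $\R$, and has second derivative $O(\ell^{-2})$ in $I^\circ$. For $\rho\le2\ell$ it follows that
\[
|D|\le C\Big(\ell^{-2}\rho^{2-\alpha}+\ell^{-1}\int_\rho^{2\ell}y^{-\alpha}dy+\ell^{-\alpha}\Big)\le C\ell^{-\alpha}(\ell/\rho)^\beta .
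\]
By the second part of Lemma~\ref{l:bdry} and $\beta<1$, this region contributes $O(h\ell^{2-\alpha})=o(\ell)$ to $\pi(D)$.
For $\rho>2\ell$ we have $D=\cA B_*=O(\ell\rho^{-1-\alpha})$ by \eqref{eq:A}, and $\|D\|_{C^2(J)}=O(\ell)$.
Since $h\cI_{1+\alpha}\le Ch\ell^{-\beta}\to0$, Proposition~\ref{p:avg} yields
\[
\pi(D)=\int\frac{B_*(y)}{|y|^{1+\alpha}}\,dy+o(\ell)=-\eta\sum_\xi\frac1{|\xi|^{1+\alpha}v_\xi}+o(\ell).
\]
Together with \eqref{eq:G}, these estimates prove \eqref{eq:q2}.

\medskip\noindent\textbf{Regime II.}
Here $\cL=\cL^0$. For $\xi\in\partial I$ put $\ell_\xi=(c_\alpha h/v_\xi)^n$, a constant multiple of $\ell$, and
\[
H_\xi=H(z_\xi/\ell_\xi),\quad B_\xi=B(z_\xi/\ell_\xi),\quad
\varphi_{k,\xi}=\gamma_k\Big(\frac{c_\alpha}{v_\xi}\Big)^k(z_\xi)_+^{-k\beta},\quad P_\xi=\sum_{k=0}^Kh^k\varphi_{k,\xi}.
\]
Then $H_\xi=P_\xi+B_\xi$. We drop the index $\xi$ from $z$, $v$, $\vartheta$ and $\varphi_k$. By Proposition~\ref{p:H}, for $z>0$,
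\begin{equation}\label{eq:half}
(v\partial_z+h\cA)H_\xi=0,\qquad v\partial_z\varphi_k+\cA\varphi_{k-1}=0,\qquad(v\partial_z+h\cA)P_\xi=h^{K+1}\cA\varphi_K .
\end{equation}
For $w$ vanishing on $\{z\le0\}$, let $\cC w=\cA(\vartheta w)-\vartheta\cA w$. For every $j$,
\begin{equation}\label{eq:comm}
\|\cC w\|_{C^j(I^\circ)}\le C_j\Big(\int_0^{r_0}|w|\,dz+\|w\|_{C^{j+2}(\{z\ge r_0/4\})}\Big).
\end{equation}
Indeed, for $z(y)\le r_0/2$ we have $\cC w(y)=\int(\vartheta(y')-1)w(y')|y-y'|^{-1-\alpha}dy'$, where only $z(y')\ge r_0$ contributes.
For $z(y)\ge r_0/2$ we estimate the two terms of $\cC w$ separately, as in Lemma~\ref{l:symb}.

\smallskip
\textbf{Step 1. Matching.} Let $g_k=f_k-\sum_\xi\vartheta\varphi_k$ and
\[
D_k=\cA f_k-\sum_\xi\vartheta\cA\varphi_k=\cA g_k+\sum_\xi\cC\varphi_k .
\]
The function $g_0$ is smooth on $\R$ and vanishes near $\partial I$, so $D_0\in\cS^0$. We claim that
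\begin{equation}\label{eq:gk}
g_k\in\cS^{k\beta-\delta},\qquad D_k\in\cS^{1+(k+1)\beta-\delta},\qquad1\le k\le K .
\end{equation}
Near $\xi$, \eqref{eq:rec} and \eqref{eq:half} give
\[
|V|\partial_zg_k=(v-|V|)\partial_z\varphi_k-D_{k-1}-\mu_k-\iota\sum_{j=1}^{k-1}\mu_jf_{k-j}.
\]
By induction, the right side satisfies the bounds of $\cS^{1+k\beta-\delta}$. Since $k\beta>\delta$, integration gives the claim for $g_k$.
Since $k\beta-\delta<1$, Lemma~\ref{l:symb} and \eqref{eq:comm} give the claim for $D_k$. For odd $n$ we have $\gamma_K=0$, so $f_K=g_K\in\cS^{1-\delta}$, as announced.

\smallskip
\textbf{Step 2. The test function.} Take
\[
f=\sum_\xi\vartheta H_\xi+\chi_\ell\sum_{k=0}^Kh^kg_k .
\]
The difference $f-\chi_\ell\hat f=\sum_\xi\vartheta\big((1-\chi_\ell)H_\xi+\chi_\ell B_\xi\big)$ vanishes on $J$ and is $O(\ell/(\rho+\ell))$.
At the point $x$ it is $O(\ell^{1+\delta})$ unless $n$ is even. This gives \eqref{eq:q1}.

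For $k\ge1$, Lemma~\ref{l:cut} and \eqref{eq:gk} give
\[
h^k\pi\big(\cL(\chi_\ell g_k)-\chi_\ell\cL g_k\big)=O(h^{k+1}\ell^{1-k\beta+\delta})=O(h\ell^{1+\delta}).
\]
For $k=0$ the left side equals $h\pi((1-\chi_\ell)\cA g_0)=O(h^2\ell^2)$. Next write
\[
\cL(\vartheta w)=\vartheta(v\partial_z+h\cA)w+\cE w,\qquad
\cE w=\vartheta(|V|-v)\partial_zw+|V|w\,\partial_z\vartheta+h\cC w .
\]
By \eqref{eq:half}, $\cL(\vartheta H_\xi)=\cE H_\xi$ and $\cE P_\xi=\cL(\vartheta P_\xi)-h^{K+1}\vartheta\cA\varphi_K$.
Split $\cE H_\xi=\chi_\ell\cE P_\xi+\chi_\ell\cE B_\xi+(1-\chi_\ell)\cE H_\xi$. Using $\hat f=\sum_\xi\vartheta P_\xi+\sum_kh^kg_k$ and \eqref{eq:G}, we obtain
\begin{equation}\label{eq:split}
\pi(\cL f)=\pi(\chi_\ell G)+h^{K+1}\pi(\chi_\ell D_K)+\sum_\xi\Big(\pi\big((1-\chi_\ell)\cE H_\xi\big)+\pi(\chi_\ell\cE B_\xi)\Big)+o(h\ell).
\end{equation}

\smallskip
\textbf{Step 3. Evaluation.} We have $D_K(0)=-\mu_{K+1}$. By \eqref{eq:gk} and Proposition~\ref{p:avg},
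\[
h^{K+1}\pi(\chi_\ell D_K)=-\mu_{K+1}h^{K+1}+O\big(h^{K+2}\cI_{1+(K+1)\beta-\delta}\big).
\]
If $n$ is even, then $(K+1)\beta=1$ and the error is $O(h\ell)$. Otherwise $(K+1)\beta>1+\delta$ and the error is $O(h\ell^{1+\delta})$.

By Proposition~\ref{p:H}(a) and \eqref{eq:comm}, $\cE H_\xi$ is bounded uniformly in $\e$. So $\pi((1-\chi_\ell)\cE H_\xi)=O(h\ell^2)$.

The first two terms of $\cE B_\xi$ vanish on $J$. On $\{\rho\ge\ell\}$ they are $O((\ell/\rho)^{1+\delta})$, or $O(\ell/\rho)$ if $n$ is even.
Since $1+\delta<2$, Proposition~\ref{p:avg} shows that they contribute $\Err$. For the third term, \eqref{eq:comm} gives
$\|\cC B_\xi\|_{C^2(I^\circ)}\le C\ell|\ln\ell|$. Hence $h\pi(\chi_\ell\cC B_\xi)=h\,\cC B_\xi(0)+o(h\ell)$, where
\[
\cC B_\xi(0)=\int_0^{2r_0}\frac{(1-\chi(z/r_0))\,B(z/\ell_\xi)}{(|\xi|-z)^{1+\alpha}}\,dz .
\]
If $n$ is not even, Proposition~\ref{p:H}(b) and dominated convergence show that this equals $-\omega\ell_\xi|\xi|^{-1-\alpha}+o(\ell)$.
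If $n$ is even, it equals
\[
\frac{\ell_\xi}{|\xi|^{1+\alpha}}\,\frac{(-1)^{n/2}}{\pi n}\ln\frac1\ell+O(\ell)=-\omega\,\frac{\ell_\xi}{|\xi|^{1+\alpha}}+O(\ell).
\]
Summing over $\xi$ and inserting the result in \eqref{eq:split} gives \eqref{eq:q2}.
\end{proof}

\end{document}
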